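\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[text={15.5cm,23cm},centering]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\ag}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\aq}{\mathfrak q}
\newcommand{\al}{\mathfrak l}
\newcommand{\asl}{\mathfrak{sl}}
\newcommand{\iso}{\mathfrak{iso}(2,1)}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ee}{\varepsilon}
\newcommand{\oo}{\otimes}
\newcommand{\cb}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ISO}{ISO}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

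\title{Gauge fixing and the classification of generalised\\ dynamical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, near every point, the generalised dynamical $r$-matrices that describe gauge-fixed Chern-Simons theory. For an arbitrary Lie group, a transitive solution of the generalised classical dynamical Yang-Baxter equation is locally determined by its value at one point, up to dynamical gauge transformations and changes of variables. The equivalence classes correspond bijectively to pairs of a conjugacy class of Lagrangian subalgebras of the double and a non-negative integer. Gauge fixing always yields a transitive solution, whose subalgebra is given by the holonomy around the gauge-fixed part of the surface. For $\ISO(2,1)$ this extends the classification of Meusburger and Sch\"onfeld to the lightlike points and corrects it in the spacelike case. Their gauge fixings turn out to be globally equivalent to a single solution with constant $r$-matrix.
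\end{abstract}

\section{Introduction}

The physical phase space of Chern-Simons theory on $\RR\times S$ is the moduli space of flat $G$-connections on the surface $S$. Fock and Rosly \cite{FR} obtained its Poisson structure by reduction from a bracket that is defined by a classical $r$-matrix. For non-compact groups, such as those of three-dimensional gravity \cite{W}, the constraints of this reduction are difficult to impose after quantisation. It is then attractive to remove them classically by fixing a gauge. This raises the question of which brackets can result, and how they depend on the gauge.

Meusburger and Sch\"onfeld \cite{MS} studied this question for $G=\ISO(2,1)$ and for gauge conditions that involve two punctures and are linear in the translational variables. They showed that the Dirac bracket is governed by a solution of the classical dynamical Yang-Baxter equation (CDYBE) in which the subalgebra attached to the dynamical variables is allowed to move. Their classification theorem gives standard forms in the regions where this subalgebra is a Cartan subalgebra. It does not cover the points where the subalgebra becomes lightlike, although such points occur in their basic example.

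X.~Xu \cite{Xu} extended the construction to all groups with an invariant non-degenerate form and identified the outcome with the generalised dynamical $r$-matrices of Liu and P.~Xu \cite{LX2}. \'Alvarez \cite{Al} has recently constructed symplectic groupoids for the resulting brackets. The other classification results known to us concern the ordinary CDYBE, whose variables lie in the dual of a fixed subalgebra $\al$. They include \cite{EV,Sch} for simple Lie algebras and \cite{MPS} for the Lie algebras of three-dimensional gravity. The most general is that of Etingof and Schiffmann \cite{ES}. If $\al$ has an invariant complement, they prove that a formal solution at $0\in\al^*$ is determined by its value there, up to equivariant gauge transformations. Under a further condition on the symmetric part they also find all possible values. None of these results applies at the lightlike points.

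In this article we give a classification that needs no assumption on the Lie algebra, on the symmetric part of $r$ or on the point. Its only hypothesis is a non-degeneracy condition that we call transitivity. It holds for all ordinary dynamical $r$-matrices and for all gauge fixings with fixed conjugacy classes at the punctures. Our main result is the following (Theorems \ref{thm:rigid} and \ref{thm:class}).

\begin{theorem*}
Let $G$ be a Lie group, $t\in S^2\ag$ an invariant tensor and $\dd$ the associated double. Up to dynamical transformations, a transitive generalised dynamical $r$-matrix is determined near a point by its value at that point. The equivalence classes of germs are in bijection with the pairs $([\aq],m)$, where $[\aq]$ is a $G$-conjugacy class of Lagrangian subalgebras of $\dd$ and $m\geq0$ is an integer. The number of dynamical variables is $\dim(\aq\cap\ag)+2m$.
\end{theorem*}

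For a gauge fixing, $\aq$ is the graph of $\Ad_\mu$, where $\mu$ is the total holonomy of the gauge-fixed punctures and handles. The local form of the solution therefore depends only on the conjugacy class of $\mu$ and on the number of variables (Corollary \ref{cor:gauge}). For the Poincar\'e group we make the classification explicit (Theorems \ref{thm:iso} and \ref{thm:global}).

\begin{theorem*}
Every solution of the type considered in \cite{MS} with non-zero vectors $\boldsymbol q_\psi,\boldsymbol q_\alpha$, lightlike or not, is locally equivalent to exactly one of five solutions with constant $r$-matrix. Only one of the five arises from gauge fixing, and for the gauge fixings of \cite{MS} the equivalence is global.
\end{theorem*}

The spacelike standard solution of \cite{MS} belongs to one of the other four families. The spacelike case of their classification therefore needs a correction, which we explain in Section \ref{sec:iso}.

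Several ideas that we use are due to others. The description of dynamical $r$-matrices by Dirac structures and Lagrangian subalgebras goes back to Liu and P.~Xu \cite{LX1}; see also \cite{KS} and Drinfeld's work on Poisson homogeneous spaces \cite{Dr}. Determination by one value is modelled on \cite{ES}. Our equivalence relation is the one underlying \cite{MS,Xu}. It is coarser than that of \cite{ES}, and this is what allows both of their hypotheses to be dropped. The proof adapts Moser's method \cite{Mo}, in the spirit of the splitting theorems in \cite{BLM}. For compact groups, Corollary \ref{cor:gauge} is close to the quasi-Hamiltonian normal form in \cite{BTW}. It has been known since \cite{BDF,CG} that the standard dynamical $r$-matrix of $\asl_n$ can be transformed into a constant one, and our five solutions are versions of this over the dual numbers.

The paper is organised as follows. Section \ref{sec:not} fixes the notation, and Section \ref{sec:phys} recalls the moduli space and its gauge fixing. Section \ref{sec:sol} attaches a Lagrangian subalgebra to each transitive solution and computes it for gauge fixings and for the constant solutions. Section \ref{sec:trafo} contains the classification and its application to $\ISO(2,1)$. We conclude in Section \ref{sec:out}.

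\section{Notation and conventions}\label{sec:not}

Repeated indices are summed. We write $X\wedge Y=X\oo Y-Y\oo X$ and $B^\sharp\sigma=B(\sigma,\cdot)$ for a bivector $B$. All manifolds and maps are smooth.

Throughout, $G$ is a Lie group with Lie algebra $\ag$, and $t\in S^2\ag$ is $\Ad$-invariant. We also regard $t$ as a map $\ag^*\to\ag$. It defines the invariant antisymmetric tensor $\phi(a,b,c)=\frac14c([ta,tb])$. The \textbf{double} is the Lie algebra $\dd=\ag\oplus\ag^*$ that contains $\ag$ as a subalgebra, with the remaining brackets and the invariant pairing
\[
[y,a]=\ad_y^*a,\qquad [a,a']=\tfrac14[ta,ta']\in\ag,\qquad (y+a\mid y'+a')=a(y')+a'(y).
\]
The group $G$ acts on it by $\Ad\oplus\Ad^*$. A \textbf{Lagrangian subalgebra} is an isotropic subalgebra of dimension $\dim\ag$. We denote by $D$ the simply connected group of $\dd$. The bi-invariant three-form $\Theta$ on $D$ with value $-\frac12([X,Y]\mid Z)$ at the identity is closed.

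In Chern-Simons theory, $t$ is the inverse of a non-degenerate invariant form $\langle\,,\rangle$. We then identify $\ag^*$ with $\ag$, and $\dd$ with $\ag\oplus\ag$ by
\begin{equation}\label{eq:double}
y+a\mapsto(y+\tfrac12a,\;y-\tfrac12a).
\end{equation}
Each $\mu\in G$ defines a Lagrangian subalgebra $\aq_\mu=\{(b,\Ad_\mu b):b\in\ag\}$.

For the Poincar\'e group we use the dual numbers $\DD=\RR[\ee]/(\ee^2)$ and denote reduction modulo $\ee$ by a bar. We have $\ISO(2,1)=\SL(2,\DD)/\{\pm1\}$ and $\iso=\asl(2,\DD)$. With the standard basis $H,E,F$ of $\asl(2,\RR)$, the generators of \cite{MS} are
\[
J_0=\tfrac12(E-F),\qquad J_1=\tfrac12H,\qquad J_2=\tfrac12(E+F),\qquad P_a=\ee J_a.
\]
The form $\langle y,y'\rangle$ is the coefficient of $\ee$ in $\kappa(y,y')=-2\tr(yy')$. The traceless part of a matrix $X$ is denoted by $X^0$.

\section{Physics background and motivation}\label{sec:phys}

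In this section $t$ is non-degenerate.

\subsection{The moduli space of flat connections}

For a $G$-manifold $M$ and $y\in\ag$ put $y_M(m)=\frac{d}{ds}|_{s=0}\exp(-sy)\cdot m$, and extend this notation to tensors. A Hamiltonian quasi-Poisson structure on $M$ consists of an invariant bivector $P$ and an equivariant map $\mu:M\to G$ such that
\begin{equation}\label{eq:qp}
\sum_{\rm cyc}\{f_1,\{f_2,f_3\}\}=\phi_M(df_1,df_2,df_3),\qquad
P^\sharp\langle\mu^{-1}d\mu,b\rangle=\tfrac12(b+\Ad_\mu b)_M
\end{equation}
for all $b\in\ag$. It is non-degenerate if the image of $P^\sharp$ and the vectors $y_M$ together span $TM$. We use three results of \cite{AKM}; see \cite{ABM} for non-compact groups.
\begin{enumerate}
\item Each conjugacy class, with $\mu$ the inclusion, carries a non-degenerate structure. So does $G\times G$, with simultaneous conjugation and with $\mu$ the group commutator.
\item The product of two such manifolds $M',M''$ carries the structure
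\[
P'+P''-\tfrac12t^{ab}(T_a)_{M'}\wedge(T_b)_{M''},\qquad \mu'\mu'',
\]
where $\{T_a\}$ is a basis of $\ag$. It is non-degenerate if both factors are.
\item Let $M$ be the product of a conjugacy class for each puncture of $S$ and a copy of $G\times G$ for each handle. The moduli space is $\mu^{-1}(1)/G$, and its bracket is the restriction of the bracket of invariant functions on $M$.
\end{enumerate}
Up to conventions, the Fock-Rosly bivector of a classical $r$-matrix $r=\frac12t+\rho$ is $P+\rho_M$ \cite{Mq}. It agrees with $P$ on invariant functions.

\subsection{Constraints and gauge fixing conditions}

Write $M=M'\times M''$, where $M'$ collects the punctures and handles that are used to fix the gauge. We admit any $\dim G$ gauge conditions $\chi_j\in C^\infty(M')$ for which the matrix $((T_a)_{M'}\chi_j)$ is invertible on their common zero set $U$. Thus $U$ is a \textbf{slice}: a submanifold of $M'$ of codimension $\dim G$ that is transverse to the orbits. The constraint surface is
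\[
\Sigma=\{(u,m)\in U\times M'':\mu'(u)\mu''(m)=1\}.
\]
The Dirac bracket on $\Sigma$ is computed by extending functions invariantly, taking their bracket on $M$ and restricting the result \cite{HT}. In \cite{MS}, $M'$ consists of two conjugacy classes of $\ISO(2,1)$, and $U$ has two coordinates $\psi,\alpha$.

\section{Gauge fixing and generalised dynamical $r$-matrices}\label{sec:sol}

\subsection{The generalised dynamical Yang-Baxter equation}

Let $U$ be a manifold with local coordinates $u^i$, and let $\cF=TU\oplus\ag$. We identify sections of $\cF$ with the vector fields on $G\times U$ that are invariant under left multiplication. A section of $\Lambda^2\cF$ is then an invariant bivector. It has the form
\begin{equation}\label{eq:Pi}
\Pi=\pi^{ij}\partial_i\oo\partial_j+\partial_i\wedge x^i+\rho,\qquad x^i:U\to\ag,\quad\rho:U\to\Lambda^2\ag,
\end{equation}
and we put $r=\frac12t+\rho$.

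\begin{definition}[cf.\ \cite{LX2,Xu}]\label{def:sol}
We call $\Pi$ a \textbf{generalised dynamical $r$-matrix}, or simply a \textbf{solution}, if the Jacobiator of its bracket on $G\times U$ is the left-invariant trivector $-\phi$. It is \textbf{transitive} if $\Pi^\sharp$ is injective on $T^*U$. Equivalently, the $TU$-component of $\Pi^\sharp:\cF^*\to\cF$ is surjective.
\end{definition}

In the frame $e_A=(\partial_i,T_a)$, with structure constants $f_{AB}^C$, the condition on the Jacobiator reads
\begin{equation}\label{eq:J}
\phi^{ABC}+\sum_{{\rm cyc}(A,B,C)}\bigl(\Pi^{Aj}\partial_j\Pi^{BC}+\Pi^{AA'}\Pi^{BB'}f_{A'B'}^C\bigr)=0 .
\end{equation}
Sorting the components by the number of Lie algebra indices, we find that $\pi$ is a Poisson structure and that
\begin{align}
[x^i,x^j]&=x^l\partial_l\pi^{ij}-\pi^{il}\partial_lx^j+\pi^{jl}\partial_lx^i,\label{eq:a}\\
0&=\ad_{x^i}\rho+x^j\wedge\partial_jx^i+\pi^{ij}\partial_j\rho,\label{eq:b}\\
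[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]&=(x^i)^{(1)}\partial_ir_{23}-(x^i)^{(2)}\partial_ir_{13}+(x^i)^{(3)}\partial_ir_{12}.\label{eq:c}
\end{align}
Equation \eqref{eq:c} is the CDYBE. Ordinary dynamical $r$-matrices are the case where $U\subset\al^*$ is open, $\pi$ is linear and the $x^i$ are a constant basis of $\al$. They are transitive. The solutions of \cite{MS} have $\pi=0$ and
\[
x^\psi=q_\psi^aP_a,\qquad x^\alpha=q_\alpha^aJ_a+q_\theta^aP_a .
\]
For them, \eqref{eq:a} says $\boldsymbol q_\psi\wedge\boldsymbol q_\alpha=0$, and the components of \eqref{eq:b} are the three additional conditions of \cite[Theorem 4.8]{MS}.\footnote{Statement numbers refer to the arXiv version of March 2012.}

For a transitive $\Pi$ and $u\in U$ we define
\begin{equation}\label{eq:q}
\aq_u=\{\sigma|_\ag+\Pi^\sharp\sigma:\ \sigma\in\cF_u^*,\ \Pi^\sharp\sigma\in\ag\}\subset\dd .
\end{equation}
If $\pi(u)=0$, transitivity means that the $x^i(u)$ are linearly independent. Writing $\al$ for their span and $\al^\perp\subset\ag^*$ for its annihilator, we then have
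\begin{equation}\label{eq:q0}
\aq_u=\{a+\rho^\sharp a+y:\ a\in\al^\perp,\ y\in\al\}.
\end{equation}

\subsection{Dirac structures}

Consider the Courant algebroid $\cE=TU\oplus T^*U\oplus\dd=\cF\oplus\cF^*$. For sections $e=(v,\xi,X)$, its pairing and bracket are
\begin{align}
(e\mid e')&=\xi(v')+\xi'(v)+(X\mid X'),\nonumber\\
\cb{e}{e'}&=\bigl([v,v'],\ \mathcal L_v\xi'-\iota_{v'}d\xi+(dX\mid X'),\ [X,X']+v(X')-v'(X)\bigr).\label{eq:cb}
\end{align}
On a Lagrangian subbundle $L$, the expression $\Upsilon(e,e',e'')=(\cb{e}{e'}\mid e'')$ is an antisymmetric tensor. It vanishes if and only if the sections of $L$ are closed under the bracket, and $L$ is then called a \textbf{Dirac structure} \cite{LWX}. We denote by $\check L$ the projection of $L$ to $TU\oplus\dd$. This projection takes \eqref{eq:cb} to the Lie bracket of left-invariant vector fields on $D\times U$.

The Lagrangian subbundles transverse to $\cF$ are exactly the graphs $L_\Pi=\{\sigma+\Pi^\sharp\sigma\}$.

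\begin{lemma}[cf.\ \cite{LX1,Al}]\label{lem:dirac}
$\Pi$ is a solution if and only if $L_\Pi$ is a Dirac structure.
\end{lemma}

\begin{proof}
Use the frame $\ell^A=e^A+\Pi^{AB}e_B=(v^A,\xi^A,X^A)$. The forms $\xi^A$ and the $\ag^*$-components of the $X^A$ are constant. Hence \eqref{eq:cb} gives
\[
\Upsilon(\ell^A,\ell^B,\ell^C)=v^A(\Pi^{BC})+v^B(\Pi^{CA})+v^C(\Pi^{AB})+([X^A,X^B]\mid X^C).
\]
By the definition of $\dd$, this is the left-hand side of \eqref{eq:J}.
\end{proof}

A solution is transitive precisely when $L_\Pi$ projects onto $TU$. Dirac structures with this property can be written down explicitly. Let $\aq$ be a Lagrangian subalgebra, $k:U\to D$ a map and $\omega$ a two-form on $U$. Put $\gamma=-dk\,k^{-1}$. We denote by $L(\aq,k,\omega)$ the subbundle spanned by
\begin{equation}\label{eq:hn}
h_v=\bigl(v,\ \iota_v\omega-\tfrac12(\gamma\mid\gamma v),\ \gamma v\bigr),\qquad n_X=\bigl(0,\ -(\gamma\mid X),\ X\bigr),
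\end{equation}
where $v\in T_uU$ and $X\in\Ad_{k(u)}\aq$.

\begin{lemma}\label{lem:param}\leavevmode
\begin{enumerate}
\item[a)] $L(\aq,k,\omega)$ is Lagrangian. It is a Dirac structure if and only if $d\omega=k^*\Theta$.
\item[b)] Let $\Pi$ be a transitive solution, $L=L_\Pi$ and $u_0\in U$. Let $\gamma_0:T_{u_0}U\to\dd$ be any linear map whose graph lies in $\check L_{u_0}$. Then $\aq=\aq_{u_0}$ is a Lagrangian subalgebra, and near $u_0$ we have $L=L(\aq,k,\omega)$ with $k(u_0)=1$ and $\gamma|_{u_0}=\gamma_0$. Moreover $\aq_u=\Ad_{k(u)}\aq$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The elements \eqref{eq:hn} pair to zero and span a bundle of rank $\dim U+\dim\ag$. With $\gamma_i=\gamma(\partial_i)$ and $X=\Ad_kX_0$ for constant $X_0$, we have
\begin{equation}\label{eq:flat}
\partial_i\gamma_j-\partial_j\gamma_i+[\gamma_i,\gamma_j]=0,\qquad\partial_iX+[\gamma_i,X]=0 .
\end{equation}
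So $\check L$ is involutive, and the bracket of two sections of $L$ lies in $L+T^*U$. This space pairs to zero with $n_X$. Hence $\Upsilon$ vanishes whenever one argument is of the form $n_X$. For three coordinate fields, \eqref{eq:cb} and \eqref{eq:flat} give
\begin{align*}
\Upsilon(h_{\partial_1},h_{\partial_2},h_{\partial_3})
&=(d\omega)_{123}-\tfrac12\bigl(\partial_1(\gamma_2\mid\gamma_3)-\partial_2(\gamma_1\mid\gamma_3)+\partial_3(\gamma_1\mid\gamma_2)\bigr)+(\partial_3\gamma_1\mid\gamma_2)\\
&=(d\omega)_{123}-\tfrac12([\gamma_1,\gamma_2]\mid\gamma_3)=(d\omega-k^*\Theta)_{123}.
\end{align*}

b) As $L$ is isotropic and projects onto $TU$, it meets $T^*U$ trivially. So $L\to\check L$ is an isomorphism, and $\check L$ is an involutive subbundle. The kernel of $\check L_u\to T_uU$ is $\aq_u$, which is therefore an isotropic subalgebra of dimension $\dim\ag$.

Regard $\check L$ as a distribution on $D\times U$. Its leaf through $(1,u_0)$ maps submersively to $U$. Choose a local section $u\mapsto(k(u)^{-1},u)$ of this submersion whose derivative at $u_0$ is given by $\gamma_0$. Then $(v,\gamma v)\in\check L$ for all $v$. By involutivity, the connection $d+\ad\gamma$ preserves the bundle formed by the $\aq_u$. Now \eqref{eq:flat} gives $\aq_u=\Ad_{k(u)}\aq$.

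Let $(v,\xi_v,\gamma v)$ be the lift of $(v,\gamma v)$ to $L$. By isotropy, $\omega(v,w)=\xi_v(w)+\frac12(\gamma v\mid\gamma w)$ is antisymmetric, so this lift is $h_v$. Pairing with $h_v$ shows that the lift of $X\in\aq_u$ is $n_X$.
\end{proof}

The last paragraph of the proof is pointwise linear algebra. In particular, $\omega(u_0)$ is determined by $\Pi(u_0)$ and $\gamma_0$.

\subsection{The Dirac bracket}

We return to a slice $U\subset M'$ and write $\mu=\mu'|_U$. The first part of the next theorem is due to Xu \cite[Theorems 2.7 and 3.4]{Xu} and generalises \cite[Theorem 4.5]{MS}. We repeat the short argument in our conventions.

\begin{theorem}\label{thm:gf}
The pull-back of $P'$ under $G\times U\to M'$, $(g,u)\mapsto g\cdot u$, is a solution $\Pi$. The Dirac bracket is the restriction to $\Sigma$ of the Poisson structure
\begin{equation}\label{eq:dirac}
\pi+\partial_i\wedge x^i_{M''}+\rho_{M''}+P''\qquad\text{on }U\times M''.
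\end{equation}
The solution $\Pi$ is transitive, $\aq_u=\aq_{\mu(u)}$, and $\hat\mu(g,u)=g\mu(u)g^{-1}$ is a submersion.
\end{theorem}

\begin{proof}
The map $G\times U\to M'$ is an equivariant local diffeomorphism. At $g=1$ it sends $y\in\ag$ to $-y_{M'}$. So \eqref{eq:qp} implies Definition \ref{def:sol}, and non-degeneracy of $P'$ is transitivity of $\Pi$. On invariant functions on $M'\times M''$ we have $-y_{M'}=y_{M''}$. The cross term of the product bivector drops out because $t$ is symmetric, and we obtain \eqref{eq:dirac}.

For $b\in\ag$ consider the covector $\sigma=\langle\hat\mu^{-1}d\hat\mu,b\rangle$ at $(1,u)$. Then
\begin{equation}\label{eq:mom}
\sigma|_\ag=\Ad_\mu b-b,\qquad\Pi^\sharp\sigma=-\tfrac12(b+\Ad_\mu b)\in\ag ,
\end{equation}
where the second identity is \eqref{eq:qp}. By \eqref{eq:double} and \eqref{eq:q}, it follows that $-(b,\Ad_\mu b)\in\aq_u$. Comparing dimensions gives $\aq_u=\aq_{\mu(u)}$. Finally, $\sigma=0$ forces $b=0$ by \eqref{eq:mom}, so $\hat\mu$ is a submersion.
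\end{proof}

\subsection{Examples of solutions}\label{sec:ex}

Let $\ag=\iso$, and let $x\in\ag$ with $\bar x\neq0$. Modulo $\ee$, the map $\ad_x$ has rank two. Hence the centraliser of $x$ is $\DD x$, and $(\DD x)^\perp=[\ag,x]\cong\ag/\DD x$ is a free $\DD$-module of rank two. For a matrix $X=c+x$ with $c\in\DD$ we define the six-dimensional space
\begin{equation}\label{eq:qX}
\aq(X)=\bigl\{\bigl(cb+wx+\tfrac12[b,x],\ cb+wx-\tfrac12[b,x]\bigr):\ b\in\ag,\ w\in\DD\bigr\}\subset\ag\oplus\ag .
\end{equation}
It depends equivariantly on $X$. It determines $\DD x=\aq(X)\cap\ag$ and, once $x$ is chosen, it determines $c$. So $\aq(X)=\aq(X')$ if and only if $X'$ is $X$ times a unit of $\DD$. For $w=0$ the element in \eqref{eq:qX} is $((bX)^0,(Xb)^0)$. If $\det X=1$, it follows that $\aq(X)$ is the graph $\aq_X$.

\begin{lemma}\label{lem:const}
Fix $\delta\in\DD$, write $z=\psi+\ee\alpha$ and put $N(z)=\left(\begin{smallmatrix}z&-\delta\\1&0\end{smallmatrix}\right)$. Then
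\[
\pi=0,\qquad x^\alpha=\tfrac12N(z)^0,\qquad x^\psi=\ee x^\alpha,\qquad\rho=\rho_0:=\tfrac12(P_2\wedge J_0-P_0\wedge J_2)
\]
define a transitive solution $\Pi_\delta$ on $\RR^2$. Its Lagrangian subalgebra at $z$ is $\aq(N(z))$.
\end{lemma}

\begin{proof}
We have $N^0=\frac z2H-\delta E+F$. So $x^\psi$ and $x^\alpha$ are linearly independent and commute, which gives transitivity and \eqref{eq:a}.

The operator $R=\rho_0^\sharp=-\frac14\ad_H$ is $\DD$-linear, with eigenvalues $0,-\frac12,\frac12$ on $H,E,F$. As $\rho_0$ is constant, \eqref{eq:c} is equivalent to
\[
[Ra,Rb]-R([Ra,b]+[a,Rb])=-\tfrac14[a,b].
\]
This holds for the pairs $(H,E)$, $(H,F)$ and $(E,F)$, and hence always.

The formula $\Lambda(y\wedge y')=\ee y\wedge y'+y\wedge\ee y'$ defines an equivariant map $\Lambda^2_\DD\ag\to\Lambda^2_\RR\ag$, and $\rho_0=-\frac14\Lambda(E\wedge F)$. With $x=x^\alpha$ we have $\partial_\psi x=\frac14H$ and $\partial_\alpha x=\frac14\ee H$. So the right-hand side of \eqref{eq:b} for $i=\alpha$ is the image under $\Lambda$ of $\frac14(x\wedge H-\ad_x(E\wedge F))$. This element vanishes for every $x$. For $i=\psi$ it is multiplied by $\ee$.

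Finally, $R[H,N^0]=\frac z2H-N^0$ and $R[E,N^0]=\frac z2E$. Since $H$ and $E$ generate $\ag/\DD N^0$, we get $R[b,N^0]\in\frac z2b+\DD N^0$ for all $b$. Now compare \eqref{eq:q0} with \eqref{eq:qX}.
\end{proof}

For $\delta=1$ this solution reads, in the notation of \cite{MS},
\begin{equation}\label{eq:model}
\rho=\rho_0,\qquad\boldsymbol q_\psi=\boldsymbol q_\alpha=-\boldsymbol e_0+\tfrac\psi2\boldsymbol e_1,\qquad\boldsymbol q_\theta=\tfrac\alpha2\boldsymbol e_1 .
\end{equation}
The vector $\boldsymbol q_\psi$ is timelike for $|\psi|<2$, lightlike for $|\psi|=2$ and spacelike for $|\psi|>2$.

\section{Transformations and classification}\label{sec:trafo}

\subsection{Dynamical transformations}

\begin{definition}
A \textbf{dynamical transformation} is a $G$-equivariant diffeomorphism
\[
G\times U\to G\times U',\qquad(g,u)\mapsto(g\,p(u)^{-1},\varphi(u)),
\]
where $p:U\to G$ is a map and $\varphi:U\to U'$ a diffeomorphism. Two solutions, or two germs of solutions, are \textbf{equivalent} if such a transformation pushes one forward to the other.
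\end{definition}

These maps preserve the trivector $\phi$, so they take solutions to solutions. With $\lambda=p^{-1}dp$, they act on $\cF$ by $(v,y)\mapsto(d\varphi\,v,\Ad_p(y-\lambda v))$. For $\varphi=\mathrm{id}$, the bivector $\pi$ is unchanged and
\begin{equation}\label{eq:gauge}
x^i\mapsto\Ad_p(x^i-\pi^{ij}\lambda_j),\qquad
\rho\mapsto(\Ad_p\oo\Ad_p)\bigl(\rho+x^i\wedge\lambda_i+\pi^{ij}\lambda_i\oo\lambda_j\bigr).
\end{equation}
These are the gauge transformations of \cite{Xu}. Those of \cite[Lemma 5.1]{MS} are the case $\pi=0$, with a restriction on the $\alpha$-dependence of $p$ that we do not impose. Identifying $U\times M''$ with $(G\times U\times M'')/G$ shows that $(u,m)\mapsto(\varphi(u),p(u)\cdot m)$ is a Poisson isomorphism between the brackets \eqref{eq:dirac} of equivalent solutions.

Formula \eqref{eq:q} involves only $\Pi(u)$ and the subspace $\ag\subset\cF_u$. Hence a dynamical transformation preserves transitivity and takes $\aq_u$ to $\Ad_{p(u)}\aq_u$. We first show that there is no other pointwise invariant besides the dimension.

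\begin{lemma}\label{lem:lin}
For a transitive $\Pi$ we have $\dim U=\rk\pi(u)+\dim(\aq_u\cap\ag)$. Let $\Pi,\Pi'$ be transitive, with $\dim U=\dim U'$ and $\aq_{u_0}=\aq'_{u_0'}$. Then there is a germ of a dynamical transformation with $\varphi(u_0)=u_0'$ and $p(u_0)=1$ that takes $\Pi(u_0)$ to $\Pi'(u_0')$.
\end{lemma}

\begin{proof}
The values of $d\varphi$ and $\lambda$ at one point can be prescribed freely. Choose coordinates in which $\pi(u_0)$ is the standard symplectic bivector in the first $2m$ directions and has no other components. By \eqref{eq:gauge}, a suitable choice of $\lambda_1,\dots,\lambda_{2m}$ achieves $x^i(u_0)=0$ for $i\le2m$. The remaining $x^i(u_0)$ are linearly independent by transitivity. If $\al$ is their span, then \eqref{eq:q0} holds again. In particular $\al=\aq_{u_0}\cap\ag$, which proves the first claim.

Normalise $\Pi'$ in the same way. Then $\al$ and $m$ agree for the two values, and a linear change of the last coordinates makes the $x^i$ agree. By \eqref{eq:q0}, $\rho$ and $\rho'$ coincide on $\al^\perp\times\al^\perp$. So $\rho'-\rho=\sum_{i>2m}x^i\wedge\lambda_i$ for some $\lambda_i\in\ag$. The corresponding transformation \eqref{eq:gauge} removes this difference without changing $\pi$ or the $x^i$.
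\end{proof}

\subsection{Classification of transitive solutions}

The central step is to pass from one point to a neighbourhood.

\begin{theorem}\label{thm:rigid}
Let $\Pi_0,\Pi_1$ be transitive solutions on $U$ with $\Pi_0(u_0)=\Pi_1(u_0)$. Then their germs at $u_0$ are related by a dynamical transformation with $\varphi(u_0)=u_0$ and $p(u_0)=1$.
\end{theorem}

\begin{proof} We take $U$ to be a ball around $u_0$ and shrink it as needed.
\begin{enumerate}
\item We first join the two solutions by a path. By Lemma \ref{lem:param}, $L_{\Pi_i}=L(\aq,k_i,\omega_i)$ for $i=0,1$, with the same $\aq$ and $\gamma_0$. Hence $\omega_0(u_0)=\omega_1(u_0)$. Write $k_i=\exp\zeta_i$, where the maps $\zeta_i:U\to\dd$ vanish at $u_0$ and have the same derivative there.

Let $\varpi$ be a primitive of $\exp^*\Theta$ on $\dd$ that vanishes at $0$. The two forms $\omega_i-\zeta_i^*\varpi$ are closed and agree at $u_0$. So
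\[
(\omega_1-\zeta_1^*\varpi)-(\omega_0-\zeta_0^*\varpi)=d\beta
\]
for a one-form $\beta$ such that $\beta$ and $d\beta$ vanish at $u_0$. On $\tilde U=U\times\RR$, with last coordinate $s$, put
\[
\zeta=(1-s)\zeta_0+s\zeta_1,\qquad k=\exp\zeta,\qquad\tilde\omega=\zeta^*\varpi+(\omega_0-\zeta_0^*\varpi)+d(s\beta).
\]
Then $d\tilde\omega=k^*\Theta$, so $\tilde L=L(\aq,k,\tilde\omega)$ is a Dirac structure over $\tilde U$. Restricting $k$ and $\tilde\omega$ to $U\times\{s\}$ gives Dirac structures $L_s$ over $U$. For $s=0,1$ these are $L_{\Pi_0}$ and $L_{\Pi_1}$.

At each point $(u_0,s)$ we have $k=1$, and the forms $\gamma$ and $\tilde\omega$ are the pull-backs of $\gamma_0$ and $\omega_0(u_0)$. So the fibre of $L_s$ at $u_0$ does not depend on $s$. After shrinking $U$, all $L_s$ with $s$ in a neighbourhood of $[0,1]$ are therefore transverse to $\cF$. They are the graphs of a smooth family of solutions $\Pi_s$.

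\item Next we find a vector field that generates this family. We write $\equiv$ for equality modulo multiples of $ds$. By \eqref{eq:hn}, every smooth family $\ell_s$ of sections of $L_s$ has a lift to a section $\tilde\ell\equiv\ell_s$ of $\tilde L$.

The section $h_{\partial_s}$ of $\tilde L$ satisfies $h_{\partial_s}\equiv\partial_s+e_s$, where $e_s$ is a section of $\cE$ over $U$. By step 1, $e_s(u_0)=0$. Using $\cE=\cF\oplus L_s$, decompose $e_s=f_s+\ell_s$. Then $f_s(u_0)=0$, and
\[
\tilde f=h_{\partial_s}-\tilde\ell\equiv\partial_s+f_s
\]
is a section of $\tilde L$.

Let $\ell_s^A=e^A+\Pi_s^\sharp e^A$, with lifts $\tilde\ell^A$. The vector parts of these lifts are tangent to the sets $U\times\{s\}$. Hence multiples of $ds$ contribute only multiples of $ds$ to the bracket
\[
\cb{\tilde f}{\tilde\ell^A}\equiv\partial_s\ell_s^A+\cb{f_s}{\ell_s^A},
\]
and they pair to zero with $\tilde\ell^B$. Since $\tilde L$ is a Dirac structure, we obtain
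\[
0=\partial_s\Pi_s^{AB}+(\cb{f_s}{\ell_s^A}\mid\ell_s^B).
\]
By \eqref{eq:cb}, the operator $\cb{f_s}{\cdot}$ preserves both $\cF$ and $\cF^*$. On $\cF$ it is the Lie derivative $\mathcal L_{f_s}$ on $G\times U$, and on $\cF^*$ it is the dual operator. Consequently $\cb{f_s}{\ell_s^A}$ equals $(\mathcal L_{f_s}\Pi_s)^\sharp e^A$ modulo $L_s$. This gives
\[
\partial_s\Pi_s+\mathcal L_{f_s}\Pi_s=0 .
\]

\item The time-dependent vector field $f_s$ on $G\times U$ is invariant and vanishes on $G\times\{u_0\}$. Its flow $\Phi_s$ therefore exists for $0\le s\le1$ on $G\times U'$, for some neighbourhood $U'$ of $u_0$. The flow is equivariant and fixes $G\times\{u_0\}$ pointwise. By step 2, $\Phi_s^*\Pi_s$ is constant in $s$. So $\Phi_1$ is the required transformation.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:class}
The assignment $(\Pi,u_0)\mapsto([\aq_{u_0}],\frac12\rk\pi(u_0))$ is a bijection from the equivalence classes of germs of transitive solutions to the pairs $([\aq],m)$ of a $G$-conjugacy class of Lagrangian subalgebras of $\dd$ and an integer $m\ge0$. Every class has a real analytic representative.
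\end{theorem}

\begin{proof}
We have seen that the pair is an invariant. Suppose two germs have the same pair. After a constant transformation their subalgebras are equal. Lemma \ref{lem:lin} shows that the dimensions agree and makes the values at the base point equal. Theorem \ref{thm:rigid} then gives an equivalence.

Now let $\aq$ and $m$ be given, and put $\al=\aq\cap\ag$. As $\aq$ is Lagrangian, its projection to $\ag^*$ is $\al^\perp$. Setting $\varrho(a,a')=a'(y)$ for $a+y\in\aq$ gives a well-defined antisymmetric form on $\al^\perp$. Extend it to an element $\rho\in\Lambda^2\ag$. On $U=\RR^{2m}\times\RR^{\dim\al}$ define $\Pi(0)$ by this $\rho$, by the standard bivector on $\RR^{2m}$ and by a basis $x^i$ of $\al$, indexed by $i>2m$. This value is transitive, and by \eqref{eq:q0} its subalgebra is $\aq$.

By the linear algebra in Lemma \ref{lem:param}, the graph of $\Pi(0)$ has the form \eqref{eq:hn} for some linear map $\gamma_0$ and some constant two-form $\omega_0$. Put
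\[
k(u)=\exp(-\gamma_0u),\qquad\omega_u=\omega_0+\int_0^1\tau^2\,(k^*\Theta)_{\tau u}(u,\cdot,\cdot)\,d\tau .
\]
Then $d\omega=k^*\Theta$, so $L(\aq,k,\omega)$ is a real analytic Dirac structure. Its fibre at $0$ is the graph of $\Pi(0)$. Near $0$ it is therefore the graph of a transitive solution with invariants $([\aq],m)$.
\end{proof}

Transitivity cannot be omitted. For $\ag$ abelian, $U=\RR$ and $x^1=0$, every function $\rho$ is a solution. Dynamical transformations can only reparametrise it, so a non-zero function with $\rho(0)=0$ is not equivalent to the zero function.

The relation with \cite{ES} is illustrated by an example of P.~Xu, recalled in \cite[Remark 2]{ES}. Let $t=0$, $[T_1,T_2]=T_2$ and $x^1=T_2$. Then $\rho=f(u)\,T_1\wedge T_2$ is a dynamical $r$-matrix for every $f$, and equivariant gauge transformations act trivially. By Theorem \ref{thm:class} all these solutions are equivalent in our sense. Indeed, $p=\exp(hT_1)$ with $h'=f$ removes $\rho$, and a change of the variable $u$ restores $x^1=T_2$.

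For gauge fixing we obtain the following. The two slices in the statement may use different punctures, handles and conjugacy classes.

\begin{corollary}\label{cor:gauge}
Let $U_1,U_2$ be slices with holonomy maps $\mu_1,\mu_2$, and let $u_i\in U_i$. The germs of their solutions at $u_1,u_2$ are equivalent if and only if $\dim U_1=\dim U_2$ and $\Ad_{\mu_1(u_1)}$, $\Ad_{\mu_2(u_2)}$ are conjugate under $G$.

If the dimensions agree and $\mu_1(u_1)$, $\mu_2(u_2)$ are themselves conjugate, the equivalence can be chosen with $\mu_2\circ\varphi=p\mu_1p^{-1}$. For every $M''$ it then identifies the constraint surfaces and their Dirac brackets over neighbourhoods of $u_1$ and $u_2$.
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{thm:gf} and \ref{thm:class} and Lemma \ref{lem:lin}. If $\mu_2(u_2)=g\mu_1(u_1)g^{-1}$, the proof of Theorem \ref{thm:class} gives an equivalence with $p(u_1)=g$. Put $\nu=p^{-1}(\mu_2\circ\varphi)p$. Both $\nu$ and $\mu_1$ satisfy \eqref{eq:mom} for the solution on $U_1$. The graphs of $\Ad_\nu$ and $\Ad_{\mu_1}$ both equal $\aq_u$, so these operators coincide. Hence, for each $b$, the covector $\langle\nu^{-1}d\nu-\mu_1^{-1}d\mu_1,b\rangle\in T^*U_1$ lies in the kernel of $\Pi^\sharp$. It vanishes by transitivity. Since $\nu(u_1)=\mu_1(u_1)$, we get $\nu=\mu_1$ near $u_1$. So $(u,m)\mapsto(\varphi(u),p(u)\cdot m)$ matches the constraints.
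\end{proof}

When the dynamical variables commute, there is also a global statement. The hypothesis on the normaliser below holds for every graph $\aq_\mu$ if $\ag$ has trivial centre.

\begin{lemma}\label{lem:glob}
Let $\Pi,\Pi'$ be transitive solutions on $U$ with $\pi=\pi'=0$, and let $H^2(U,\RR)=0$. Suppose that $\aq_u=\aq'_u$ for all $u$, and that this subalgebra is its own normaliser in $\dd$. Then $\Pi$ and $\Pi'$ are globally equivalent, with $\varphi=\mathrm{id}$.
\end{lemma}

\begin{proof}
Let $(v,Y)$ and $(v,Y')$ be sections of $\check L_\Pi$ and $\check L_{\Pi'}$. Both $v+\ad Y$ and $v+\ad Y'$ preserve the sections of the bundle formed by the $\aq_u$. So $Y-Y'$ normalises $\aq_u$ and hence lies in it. Thus $\check L_\Pi=\check L_{\Pi'}$. As
\[
\check L_\Pi=\{(-a(x^i)\partial_i,\ a+\rho^\sharp a+\xi_ix^i):\ a\in\ag^*,\ \xi\in T^*U\},
\]
it follows that $x'^i=x^i$ and $\rho'-\rho=B_{ij}\,x^i\oo x^j$ for a two-form $B$. In Lemma \ref{lem:param} we may use the same $k$ for both solutions, and then $\omega'=\omega+B$. So $B$ is closed, say $B=d\beta$.

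Put $f=\beta_ix^i$. By \eqref{eq:a} and \eqref{eq:b},
\[
\mathcal L_f\Pi=\partial_j\beta_i\,x^j\wedge x^i=\Pi'-\Pi,\qquad\mathcal L_f(\Pi'-\Pi)=0 .
\]
The flow $(g,u)\mapsto(g\exp(sf(u)),u)$ of $f$ is complete, and its time-one map pulls $\Pi$ back to $\Pi'$.
\end{proof}

\subsection{Standard solutions for the Poincar\'e group}\label{sec:iso}

We now determine the invariants for $\ag=\iso$. The next theorem covers all solutions of \cite{MS} with $\boldsymbol q_\psi,\boldsymbol q_\alpha\ne0$. It makes no assumption on the form of $r$ or on its dependence on $\alpha$.

\begin{theorem}\label{thm:iso}
Let $\Pi$ be a solution for $\iso$ with $\dim U=2$ and $\pi=0$. Suppose that $x^1(u_0)$, $x^2(u_0)$ are linearly independent and not both translations. Then there is exactly one $\delta\in\{1,-1,0,\ee,-\ee\}$ such that the germ of $\Pi$ at $u_0$ is equivalent to a germ of $\Pi_\delta$.
\end{theorem}

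\begin{proof}
Shrink $U$ so that the hypotheses and the description in Lemma \ref{lem:param} hold on all of $U$, and put $\aq=\aq_{u_0}$. By \eqref{eq:a}, $x^1$ and $x^2$ commute. So at each point they span $\al=\DD x$ for some $x$ with $\bar x\ne0$.
\begin{enumerate}
\item We claim that $\bar x$ is not nilpotent at all points of $U$. Suppose it is. Projecting $\cE=\cF\oplus L_\Pi$ to $\dd$ gives $\dd=\ag+\gamma(T_{u_0}U)+\aq$. So the map
\[
\ag\times U\times\aq\to D,\qquad(y,u,Y)\mapsto\exp(y)\,k(u)\exp(Y)
\]
is a submersion at $(0,u_0,0)$. For every $g\in\SL(2,\RR)$ near $1$, the subalgebra $(1,\Ad_g)\aq$ is therefore $G$-conjugate to some $\aq_u$. Hence it contains $(x',x')$ and $(\ee x',\ee x')$ for some $x'$ such that $n=\bar x'$ is non-zero and nilpotent.

In $\asl(2,\RR)^2$ consider the reduction $\bar\aq$ of $\aq$ and the subspace $\{Y:\ee Y\in\aq\}$. Their dimensions add up to six, so their intersection $\mathfrak e$ has dimension at most three. It contains $(n,\Ad_g^{-1}n)$.

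Let $Z\subset\mathbb P(\mathfrak e)$ be the semi-algebraic set of lines spanned by pairs $(n,n')$ of non-zero nilpotent elements. For a given line, the set of $g$ with $\Ad_g^{-1}n=n'$ has dimension at most one. These sets cover an open subset of a three-dimensional group, so $\dim Z\geq2$. Thus $\dim\mathfrak e=3$, and $Z$ has interior points. The determinants of both components then vanish identically on $\mathfrak e$. A linear space of nilpotent elements of $\asl(2,\RR)$ has dimension at most one. So $\dim\mathfrak e\le2$, a contradiction.

\item We show that $\aq$ is a $\DD$-submodule of $\ag\oplus\ag$. By \eqref{eq:q0}, $\aq_u$ is a submodule if and only if
\begin{equation}\label{eq:bal}
\rho(\ee a,a')=\rho(a,\ee a')\qquad\text{for all }a,a'\in\al^\perp .
\end{equation}
Choose $u$ with $\bar x$ not nilpotent. Then $S=\ad_x$ is invertible on $\al^\perp$. By \eqref{eq:b}, the restriction of $\rho$ to $\al^\perp$ is invariant under $S$ and under $\ee S$. Hence
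\[
\rho(\ee Sa,a')=-\rho(a,S\ee a')=\rho(Sa,\ee a'),
\]
which gives \eqref{eq:bal} at $u$. As $D$ acts $\DD$-linearly, $\aq=\Ad_{k(u)}^{-1}\aq_u$ is a submodule too.

\item So \eqref{eq:bal} holds at $u_0$. There, $\rho(\ee a,a')+\ee\rho(a,a')$ is an alternating $\DD$-bilinear form on $\al^\perp=[\ag,x]$. This module is free of rank two. Its alternating forms are the $\DD$-multiples of
\[
([b,x],[b',x])\mapsto\kappa(x,[b,b'])=\kappa(b,[b',x]),
\]
because this form is non-zero modulo $\ee$. Hence there is $c\in\DD$ with $\rho^\sharp[b,x]\in cb+\al$ for all $b$. This says that $\aq=\aq(X)$ with $X=c+x$.

\item Since $\bar X$ is not scalar, there is $v\in\RR^2$ with $\det(v,\bar Xv)\ne0$. Multiplying $X$ by a unit, we arrange that this number is positive and that $\delta=\det X$ is one of the five listed values. Rescale $v$ by a unit of $\DD$ so that $\det(v,Xv)=1$, and put $z=\tr X$. The matrix with columns $v$ and $Xv-zv$ lies in $\SL(2,\DD)$. By the Cayley-Hamilton theorem it conjugates $X$ to $N(z)$. Lemma \ref{lem:const} and Theorem \ref{thm:class} now give the equivalence.

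The conjugacy class of $\aq$ determines $\det X$ up to squares of units. The five listed values represent the five classes of $\DD$ under this relation, so $\delta$ is unique.\qedhere
\end{enumerate}
\end{proof}

Of these five families, gauge fixing selects the one given by \eqref{eq:model}.

\begin{theorem}\label{thm:global}
Let $U$ be a slice for $G=\ISO(2,1)$.
\begin{enumerate}
\item[a)] Near every point at which $\mu$ is not a pure translation, the solution is equivalent to the product of a germ of $\Pi_1$ with a symplectic vector space. If $\dim U=2$, this applies at every point.
\item[b)] Suppose that $U$ is a product of two intervals with coordinates $\psi,\alpha$, and that the Lorentz part of $\mu$ depends only on $\psi$, as in \cite{MS}. Then the solution is globally equivalent to the restriction of $\Pi_1$ to an open subset of $\RR^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
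a) Lift $\mu(u)$ to $X\in\SL(2,\DD)$. If $\bar X\neq\pm1$, then $\aq_u=\aq(X)$. By step 4 above, $\pm X$ is conjugate to $N(z)$ with $\delta=1$. Adding a symplectic factor does not change the Lagrangian subalgebra, so Theorem \ref{thm:class} applies. If $\bar X=\pm1$, then $\aq_u\cap\ag$ contains all translations, and Lemma \ref{lem:lin} gives $\dim U\ge3$.

b) By a) we have $\pi=0$. Lift $\mu$ to a map $X:U\to\SL(2,\DD)$ and put $z=\tr X$. The trace is an invariant submersion where $\bar X\ne\pm1$, and $\hat\mu$ is a submersion by Theorem \ref{thm:gf}. So $z:U\to\DD$ is a local diffeomorphism. As $\bar z$ depends only on $\psi$, it is strictly monotone in $\psi$, and the $\ee$-component of $z$ is strictly monotone in $\alpha$. Hence $z$ is a diffeomorphism onto an open set.

The quadratic form $Q_\psi(v)=\det(v,\bar Xv)$ is never zero and has discriminant $\bar z^2-4$. It is semi-definite exactly where $|\bar z|\le2$. This set is an interval or empty, so the sign of $Q_\psi$ is constant on it. Replacing $X$ by $-X$ if necessary, we may assume that every $Q_\psi$ takes positive values. The lines on which $Q_\psi>0$ then form a non-empty connected open subset of $\RR P^1$. Locally constant choices of such a line can therefore be joined to a smooth choice along the whole interval. This gives a smooth vector $v(\psi)$ with $Q_\psi(v(\psi))>0$.

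Step 4 above now yields a global map $p$ with $pXp^{-1}=N(z)$. The transformation given by $p$ and $\varphi=z$ produces a solution on $z(U)$ with the same Lagrangian subalgebras as $\Pi_1$. As $\iso$ has trivial centre and $z(U)$ is contractible, Lemma \ref{lem:glob} completes the proof.
\end{proof}

We can now compare with the standard solutions $r_a,r_b$ of \cite[Lemma 4.11]{MS}. For $r_a$ we have $x=J_0$, so $\det\bar X=\bar c^2+\frac14>0$ and $\delta=1$. For $r_b$ we have $x=J_1$ and $\rho^\sharp=\tanh(\psi/2)\rho_0^\sharp$ modulo $\ee$. This gives
\[
\bar c=\tfrac12\tanh\tfrac\psi2,\qquad\det\bar X=\bar c^2-\tfrac14<0,
\]
so $\delta=-1$. Hence \emph{no gauge fixing is locally equivalent to $r_b$}. A hyperbolic holonomy has $|\bar c|>\frac12$, which corresponds to $\coth$ in place of $\tanh$.

The discrepancy with \cite[Theorem 5.6]{MS} comes from the equation $1-\epsilon^2-2\beta\epsilon'=0$ in its proof, for which only the $\tanh$ solution is retained. The $\coth$ solutions give $\delta=1$, and the constant solutions $\epsilon=\pm1$ give $\delta\in\{0,\pm\ee\}$.

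\section{Outlook and conclusions}\label{sec:out}

We have shown that the local classification of transitive generalised dynamical $r$-matrices is the algebraic problem of classifying Lagrangian subalgebras of the double up to conjugation. For gauge-fixed Chern-Simons theory the invariant is a holonomy. The result covers all gauge groups of three-dimensional gravity, for either signature and any cosmological constant, and it does not require the holonomy to be semisimple or regular.

For $\ISO(2,1)$, the transition between Cartan subalgebras found in \cite{MS} is described by the single solution \eqref{eq:model}. The transition is a true feature of the theory, since the conjugacy class of $\aq_u\cap\ag$ is an invariant. In a suitable gauge, however, it is carried entirely by the affine functions $x^\psi,x^\alpha$. The bracket of the remaining holonomies is then a Fock-Rosly bracket with a constant $r$-matrix.

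Some questions remain open. Our global results assume that the dynamical variables commute, and we have not classified non-transitive solutions, which have functional moduli. We have also not addressed quantisation. For the gauge fixings of Theorem \ref{thm:global} b), it suffices to quantise the bracket defined by \eqref{eq:model}.

\end{document}
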